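# Kochen–Specker obstructions in orthomodular structures: the word problem and the σ-completion problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that some finitely presented orthomodular lattice has an unsolvable word problem. Moreover, it is undecidable whether a finite diagram of finite Boolean algebras has a trivial colimit in the category of orthomodular lattices. We also prove that not every orthomodular poset embeds into a σ-complete one. There is even a nontrivial orthomodular poset with no morphism to any nontrivial σ-complete one.

## 1. Introduction

Van den Berg and Heunen [1] read the Kochen–Specker theorem [7] as a statement about a colimit. The diagram of Boolean algebras of projections in $M_3(\mathbb C)$ has a trivial colimit in Boolean algebras, so any construction that yields a cocone on it must degenerate.

Theorems A(2) and C below carry this form of statement over to noncommutative targets: orthomodular lattices (OMLs) and σ-complete orthomodular posets (OMPs). The original diagram does not collapse in these categories, since the projection lattice is itself a cocone. We construct diagrams that do.

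Write $L(V)$ for the lattice of closed subspaces of a real Hilbert space $V$, and let $H$ be separable and infinite-dimensional. Complexification embeds $L(H)$ into its complex counterpart, so Theorem A and its corollary also hold over $\mathbb C$. A structure is *trivial* if $0=1$.

### The word problem

The best previous results are the following; see the survey [3, §4].

- Ortholattices have the finite embedding property, and hence a solvable word problem.
- Roddy [10] found a finitely presented *modular* ortholattice with an unsolvable word problem.
- Fritz [2], using a theorem of Slofstra [12], showed that the quasi-identities of complex *Hilbert lattices* are undecidable.
- Sherif [11] showed that the full first-order theory of OMLs is undecidable.

The results of Roddy and Fritz do not pass to the larger class of all OMLs, where neither modularity nor operator algebra is available. To my knowledge the word problem for finitely presented OMLs has remained open. So has the finite embedding property for OMLs; attempts to establish it are described in [3, §4].

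A *representation* of a finite hypergraph in an OML assigns an element to each vertex, so that the elements on each edge are pairwise orthogonal with join $1$. Equivalently, it is a cocone on a finite diagram of Boolean algebras, with an algebra $2^e$ for each edge $e$ and a four-element algebra for each vertex.

**Theorem A.** *There is a recursively enumerable, non-recursive set $\mathsf{Halt}\subseteq\mathbb N$ with the following properties.*

1. *There are a finite set $R$ of ortholattice relations and a computable sequence of terms $E_m$ such that:*
   - *if $m\in\mathsf{Halt}$, then $E_m=0$ for every solution of $R$ in every OML;*
   - *$R$ has a solution in $L(H)$ with $E_m\ne0$ for all $m\notin\mathsf{Halt}$.*
2. *There is a computable sequence of finite hypergraphs $\Gamma_m$ such that:*
   - *if $m\in\mathsf{Halt}$, then $\Gamma_m$ has no representation in a nontrivial OML;*
   - *if $m\notin\mathsf{Halt}$, then $\Gamma_m$ has a representation in $L(H)$.*

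**Corollary.**

(a) *The OML presented by $R$ has an unsolvable word problem. The same holds in every variety of OMLs containing $L(H)$.*

(b) *Consequence from finitely many premises in propositional orthomodular logic is undecidable.*

(c) *For every class of OMLs containing $L(H)$, it is undecidable whether a finite hypergraph has a representation in a nontrivial member of the class.*

(d) *OMLs do not have the finite embedding property.*

*Proof.* Parts (a) and (c) are immediate. For (b), an equation $s=t$ is equivalent in any OML to $(s\wedge t)\vee(s'\wedge t')=1$. If (d) failed, then $m\notin\mathsf{Halt}$ would be equivalent to $\Gamma_m$ having a representation in a nontrivial finite OML. The complement of $\mathsf{Halt}$ would then be recursively enumerable. ∎

Fritz's theorem is the case of (c) for Hilbert lattices. Our proof uses no group theory. We do not settle the word problem for *free* OMLs [3, Problem 3].

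### The σ-completion problem

Harding and Wang [3, Problem 2] ask whether every OML, or OMP, embeds into a σ-complete OML, or OMP. It was known that the embedding cannot always preserve all existing joins [3, §3].

Higuchi [4] recently settled the lattice half, by constructing a countable three-generated OML with no ortholattice embedding into a σ-complete OML. That theorem concerns lattice targets and maps preserving all binary meets and joins. In the poset half, the target need not be a lattice, and the map need only preserve complements and finite orthogonal joins. We settle that half.

**Theorem B.** *There is a countable modular ortholattice with two distinct elements that are identified by every OMP morphism into a σ-complete OMP.*

**Theorem C.** *There is a nonzero ring $S$ whose OMP of idempotents has no morphism to any nontrivial σ-complete OMP.*

The common tool is a fragment of the Kochen–Specker configuration. It forces the meet of two noncommuting elements using only relations inside Boolean subalgebras.

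## 2. Preliminaries

An *OMP* is a bounded poset with an order-reversing involutive complementation $x\mapsto x'$, subject to two conditions. Write $x\perp y$ for $x\le y'$.

- Orthogonal elements have a join, written $x\oplus y$.
- If $x\le y$, then $y=x\oplus(y-x)$, where $y-x=(x\oplus y')'=y\wedge x'$.

An *OML* is an OMP that is a lattice. An OMP is *σ-complete* if every countable orthogonal family has a join. Taking successive differences shows that increasing sequences then have joins.

A *morphism* preserves complements, orthogonality and $\oplus$. It therefore preserves $0$, $1$, order and differences.

We use the following standard facts [5]. If $x\perp x$, then $x=0$. An element orthogonal to each member of a family is orthogonal to its join. If $y=x\oplus z$, then $z=y-x$.

Elements $x,y$ *commute* if $x=p\oplus q$ and $y=p\oplus r$ with $q\perp r$. In an OML this is the equation $x=(x\wedge y)\vee(x\wedge y')$. Comparable elements commute, and commutation is preserved by complementing either element. The Foulis–Holland theorem [5] says that three elements of an OML satisfy the distributive laws if one of them commutes with the other two.

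The *Sasaki projection* onto $b$ in an OML is
$$\varphi_b(x)=b\wedge(b'\vee x).$$
In a Hilbert lattice, $\varphi_b(x)$ is the closure of $P_b(x)$, where $P_b$ is the orthogonal projection onto $b$.

**Lemma 1** (Nakamura [9]). *If $b$ and $c$ commute in an OML, then $\varphi_b\varphi_c=\varphi_{b\wedge c}=\varphi_c\varphi_b$.*

*Proof.* The element $c$ commutes with $b'$ and with $c'\vee x$. By Foulis–Holland,
$$\varphi_b\varphi_c(x)=b\wedge(b'\vee c)\wedge(b'\vee c'\vee x)=(b\wedge c)\wedge\big((b\wedge c)'\vee x\big).\qquad∎$$

The next configuration comes from [7] and is known as the Specker bug. Its three-dimensional realization, with the constant $1/3$, is classical.

**Definition.** A *bug between $x$ and $y$* in an OMP consists of elements $s_1,t_1,s_2,t_2$ such that
$$s_i\perp x,\qquad t_i\perp y,\qquad s_i\perp t_i\quad(i=1,2),\qquad (s_1\oplus t_1)'\perp(s_2\oplus t_2)'.$$

Morphisms clearly preserve bugs.

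**Lemma 2.** *If there is a bug between $x$ and $y$, then their only common lower bound is $0$.*

*Proof.* If $w\le x,y$, then $w\le(s_i\oplus t_i)'$ for both $i$. Hence $w\perp w$. ∎

**Lemma 3.** *Let $(\alpha_j)$, $(\beta_j)$, $(\nu_j)$ be orthonormal families in $V$ with the same index set. Suppose that each $\nu_j$ is orthogonal to all $\alpha_k$ and $\beta_k$, and that*
$$\langle\alpha_j,\beta_k\rangle=\gamma_j\delta_{jk},\qquad 0\le\gamma_j\le\tfrac13 .$$
*Then $L(V)$ contains a bug between the closed spans of $(\alpha_j)$ and $(\beta_j)$.*

*Proof.* In $\mathbb R^3$, the cosine of the angle between $\alpha=(\lambda,\lambda,1)$ and $\beta=(1,1,-\lambda)$ is $\lambda/\sqrt{(2\lambda^2+1)(\lambda^2+2)}$. It takes every value in $[0,1/3]$ as $\lambda$ runs over $[0,1]$. Take the lines spanned by
$$s_1=(0,1,-\lambda),\quad t_1=(0,\lambda,1),\quad s_2=(1,0,-\lambda),\quad t_2=(\lambda,0,1).$$
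They form a bug between $\mathbb R\alpha$ and $\mathbb R\beta$, since $(s_i\oplus t_i)'$ is the $i$-th coordinate axis.

The spaces $\operatorname{span}(\alpha_j,\beta_j,\nu_j)$ are three-dimensional and mutually orthogonal. Choose such a bug in each and take direct sums. Finally, add the orthogonal complement of all these spaces to both $s_1$ and $s_2$. ∎

## 3. Proof of Theorem A

### 3.1 The presentation

A *two-counter machine* has finitely many states, one of which is $\mathrm{stop}$. Every other state carries one instruction of the following forms, where $i\in\{1,2\}$.

- $\mathrm{inc}(i;r)$: add $1$ to counter $i$ and go to state $r$.
- $\mathrm{dec}(i;r_0,r_1)$: if counter $i$ is zero, go to $r_0$; otherwise subtract $1$ from it and go to $r_1$.

A configuration is a triple $(q,m,n)$ consisting of a state and two counter values. By Minsky [8, Ch. 14], there are a machine and a state $q_0$ for which
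$$\mathsf{Halt}=\{m:\text{the machine halts from }(q_0,m,0)\}$$
is not recursive. Fix them.

Encoding counters by commuting operators is a standard technique for word problems; see [6]. Here Lemma 1 supplies such operators from finitely many relations.

Take generators $b_{i,0},\dots,b_{i,9},z_i$ for $i=1,2$, and a generator $x_q$ for each state $q$. Put
$$T_i=\varphi_{b_{i,0}}\varphi_{b_{i,1}}\cdots\varphi_{b_{i,9}},\qquad Z_i=\varphi_{z_i}.$$
The set $R$ consists of the following relations.

- **(R0)** Each of $b_{1,0},\dots,b_{1,9},z_1$ commutes with each of $b_{2,0},\dots,b_{2,9},z_2$.
- **(R1)** $x_q=T_ix_r$, if $q$ carries $\mathrm{inc}(i;r)$.
- **(R2)** $Z_ix_q=Z_ix_{r_0}$ and $T_ix_q=x_{r_1}$, if $q$ carries $\mathrm{dec}(i;r_0,r_1)$.
- **(R3)** $x_{\mathrm{stop}}=0$.

Define
$$E(q,m,n)=Z_1T_1^mZ_2T_2^n\,x_q,\qquad E_m=E(q_0,m,0).$$

### 3.2 Halting forces $E_m=0$

Fix a solution of $R$ in an OML. We claim that the value of $E$ is unchanged by a step of the machine.

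Suppose first that the instruction concerns counter $2$.

- For an increment, (R1) gives $T_2^nx_q=T_2^{n+1}x_r$.
- For a decrement with $n>0$, (R2) gives $T_2^nx_q=T_2^{n-1}x_{r_1}$.
- For a decrement with $n=0$, (R2) gives $Z_2x_q=Z_2x_{r_0}$.

In each case the claim follows by applying the remaining operators.

By (R0) and Lemma 1, the maps $T_1,Z_1$ commute with $T_2,Z_2$ on the whole lattice. Hence also $E(q,m,n)=Z_2T_2^nZ_1T_1^m\,x_q$, and the same argument handles counter $1$.

Sasaki projections fix $0$, so (R3) gives $E(\mathrm{stop},m,n)=0$. Thus $E_m=0$ whenever $m\in\mathsf{Halt}$.

### 3.3 A solution in Hilbert space

Let $K$ have orthonormal basis $e_0,e_1,\dots$, and let $\theta=\pi/10$. Note that $\sin\theta<1/3$. Define unit vectors
$$v_{5r+j}=\cos(j\theta)\,e_r+\sin(j\theta)\,e_{r+1}\qquad(r\ge0,\ 0\le j\le4).$$
The vector $v_k$ involves $e_r$ only if $|k-5r|\le4$. We therefore have
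$$\langle v_k,v_{k+1}\rangle=\cos\theta,\qquad\quad \langle v_k,v_l\rangle=0\ \text{ if }|k-l|\ge9.\tag{1}$$

For $0\le j\le9$, let $B_j$ be the closed span of the orthonormal family $\{v_k:k\equiv j \bmod 10\}$. For $k\equiv j+1\bmod 10$, equation (1) gives
$$P_{B_j}v_k=\begin{cases}\cos\theta\;v_{k-1}&\text{if }k\ge1,\\0&\text{if }k=0.\end{cases}\tag{2}$$

In $K\otimes K$, write $|m,n\rangle=v_{10m}\otimes v_{10n}$ and set
$$b_{1,j}=B_j\otimes K,\qquad b_{2,j}=K\otimes B_j,\qquad z_1=\mathbb Rv_0\otimes K,\qquad z_2=K\otimes\mathbb Rv_0,$$
$$x_q=\overline{\operatorname{span}}\,\{|m,n\rangle:\text{the machine does not halt from }(q,m,n)\}.$$
Relations (R0) and (R3) clearly hold.

Consider a subspace spanned by some of the vectors $|m,n\rangle$. By (2), the map $T_i$ discards those whose $i$-th counter is zero and lowers the $i$-th counter of the others by one. The map $Z_i$ keeps exactly those whose $i$-th counter is zero.

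A configuration is non-halting if and only if its successor is, so (R1) and (R2) hold. If $m\notin\mathsf{Halt}$, then $E_m=\mathbb R|0,0\rangle\neq0$. This proves part 1.

### 3.4 Passing to a diagram of Boolean algebras

Call a condition *contextual* if it can be expressed by finitely many hypergraph edges, with existentially quantified auxiliary vertices. With $w$ a new vertex, we have the following examples.

| Condition | Edges |
|---|---|
| $x=y'$ | $\{x,y\}$ |
| $x=y$ | $\{x,w\},\ \{y,w\}$ |
| $x=0$ | $\{x,w\},\ \{w\}$ |
| $x\perp y$ | $\{x,y,w\}$ |
| $x=y\oplus z$ | $\{x,w\},\ \{y,z,w\}$ |

Repeated variables are handled by introducing equal copies. It follows that order, commutation and the existence of a bug are contextual. So is the following condition.

> $G(x,b,y)$: there exist $k$ and $c$ such that $b=y\oplus k$, $k\perp x$, $c\perp x$, $y\le x\oplus c$, and there is a bug between $y$ and $c$.

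**Lemma 4.**

(i) *In every OML, $G(x,b,y)$ implies $y=\varphi_b(x)$.*

(ii) *Let $y=\varphi_b(x)$ in $L(H)$, with $(x\vee y)'$ infinite-dimensional. Suppose that either $y\le x$, or $P_x|_y$ is $\cos\theta$ times an isometry. Then $G(x,b,y)$ holds.*

*Proof.* (i) We have $y\wedge x'\le(x\oplus c)\wedge x'=c$, so $y\wedge x'=0$ by Lemma 2. Next, $k\le b\wedge x'$ and
$$(b\wedge x')-k=(b\wedge k')\wedge x'=y\wedge x'=0.$$
Hence $k=b\wedge x'$, and $y=b\wedge k'=\varphi_b(x)$.

(ii) Take $k=b\wedge x'$, so that $b=y\oplus k$ and $k\perp x$. If $y\le x$, take $c=0$ and the bug $s_i=0$, $t_i=1$.

Otherwise $P_{x'}|_y$ is $\sin\theta$ times an isometry. Choose an orthonormal basis $(\alpha_j)$ of $y$ and put $\beta_j=P_{x'}\alpha_j/\sin\theta$. The $\beta_j$ are orthonormal, and $\langle\alpha_j,\beta_l\rangle=\sin\theta\,\delta_{jl}$. Their closed span $c$ satisfies $c\perp x$ and $y\le x\oplus c$. Lemma 3, with the $\nu_j$ chosen in $(x\vee y)'$, supplies the bug. ∎

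**Construction of $\Gamma_m$.** Start from $R$ and the equation $o=E_m$, where $o$ is a new variable. Give a name to the result of every Sasaki projection in (R1), (R2) and $E_m$. The system now consists of contextual conditions and *steps* of the form $y=\varphi_b(x)$.

Add variables $o_{i,j}$ for $i=1,2$ and $0\le j\le5$, with the conditions
$$o_{i,0}=o,\qquad o_{i,j+1}=\varphi_{o_{i,j+1}}(o_{i,j})\quad(0\le j\le4),\qquad o\oplus o_{1,5}\oplus o_{2,5}=1.\tag{3}$$
Replace every step $y=\varphi_b(x)$, including those in (3), by $G(x,b,y)$. The result is a finite hypergraph $\Gamma_m$, computable from $m$.

**The case $m\in\mathsf{Halt}$.** By Lemma 4(i), a representation of $\Gamma_m$ in an OML satisfies $R$, the equation $o=E_m$, and (3). Section 3.2 gives $o=0$. Then (3) gives $o_{i,j}=0$ for all $i,j$, and finally $1=0$.

**The case $m\notin\mathsf{Halt}$.** Take $H=(K\otimes K\otimes K)\oplus K$, and replace each subspace $w$ of Section 3.3 by $(w\otimes K)\oplus0$. This preserves commutation and Sasaki projections.

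We check Lemma 4(ii) for the steps coming from $R$ and $E_m$.

- The last summand $K$ makes $(x\vee y)'$ infinite-dimensional.
- In a step with $b=z_i$, we have $y\le x$.
- In a step with $b=b_{1,j}$, the space $x$ is a direct sum of spaces $v_k\otimes v_{10n}\otimes K$ with $k\equiv j+1\bmod10$. The space $y$ is the sum of the corresponding spaces $v_{k-1}\otimes v_{10n}\otimes K$ with $k\ge1$. By (1),
$$P_x(v_{k-1}\otimes v_{10n}\otimes\xi)=\cos\theta\;v_k\otimes v_{10n}\otimes\xi .$$
So $P_x|_y$ is $\cos\theta$ times an isometry. Steps with $b=b_{2,j}$ are symmetric.

It remains to satisfy (3). Both $o$ and $o'$ are infinite-dimensional. We may therefore identify $H$ with $K\otimes\mathbb R^3$ so that $o=K\otimes\eta_0$, where $\eta_0,\eta_1,\eta_2$ is an orthonormal basis of $\mathbb R^3$. Put
$$o_{i,j}=K\otimes(\cos(j\theta)\,\eta_0+\sin(j\theta)\,\eta_i).$$
These subspaces satisfy (3). Lemma 4(ii) applies to their steps, because consecutive ones are at angle $\theta$ and are orthogonal to $K\otimes\eta_{3-i}$.

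Thus $\Gamma_m$ has a representation in $L(H)$. This proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 A law of σ-complete orthomodular posets

Let $(a_n)_{n\ge1}$ and $(p_n)_{n\ge1}$ be increasing sequences in an OMP, with $a_n\le p_n$. Say that $u$ *splits at $n$* if
$$u=u_n\oplus w_n\qquad\text{for some }u_n\le a_n\text{ and }w_n\perp p_n.$$

**Lemma 5.** *Suppose that the OMP is σ-complete and that elements $u,v,W,h$ satisfy the following conditions.*

1. *Each of $u$ and $v$ splits at infinitely many $n$.*
2. *The elements $u$, $v$ and all $p_n$ lie below $W$.*
3. *There is a bug between $W-u$ and $W-v$.*
4. *All $a_n$ lie below $h$.*

*Then $p_1\le h$.*

*Proof.* Put $a=\bigvee a_n$, $p=\bigvee p_n$ and $x=p-a$. We first show that $x\perp u$.

Suppose $u$ splits at $n$ and at $k>n$. Then $u_n\le u$ and $u_n\le p_k\perp w_k$, so $u_n\le u-w_k=u_k$. Hence the join $u_\infty=\bigvee u_n$ over the splitting indices exists. It lies below both $u$ and $a$. In particular $u_\infty\perp x$.

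For each splitting index $n$,
$$u-u_\infty\le u-u_n=w_n\perp p_n.$$
These indices are unbounded, so $u-u_\infty\perp p$, and hence $u-u_\infty\perp x$. Therefore $u=u_\infty\oplus(u-u_\infty)$ is orthogonal to $x$.

In the same way $v\perp x$. Since $x\le W$, the element $x$ lies below both $W-u$ and $W-v$. Lemma 2 gives $x=0$. Thus $p_1\le p=a\le h$. ∎

Conditions 1–4 involve no infinite joins, and **every OMP morphism preserves them**. We now find a structure in which they hold but the conclusion fails.

### 4.2 The example

Let $L$ be the product $\prod_{m\ge1}L(\mathbb R^{3m})$ modulo equality in all but finitely many coordinates. It is a modular ortholattice. We define elements of $L$ by giving their $m$-th coordinates.

Let $e_1,\dots,e_{3m}$ be the standard basis, and put
$$d_i=e_i-\tfrac16e_{i+1}\quad(1\le i<2m),\qquad d_{2m}=e_{2m}.$$
Define
$$\begin{aligned}
W&=\operatorname{span}(e_1,\dots,e_{2m}),& h&=\operatorname{span}(d_1,\dots,d_{2m-1}),\\
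u&=\operatorname{span}(d_i:i\text{ odd}),& v&=\operatorname{span}(d_i:i\text{ even}),\\
p_n&=\operatorname{span}(e_1,\dots,e_n),& a_n&=\operatorname{span}(d_1,\dots,d_{n-1}).
\end{aligned}$$
The last line applies when $2m\ge n$. For fixed $n$, the finitely many other coordinates are irrelevant.

In $L$, both sequences increase, $a_n\le p_n$, and conditions 2 and 4 hold.

For condition 1, observe that $d_i\in a_n$ when $i<n$, and $d_i\perp p_n$ when $i>n$. So $u$ splits at every even $n$, and $v$ splits at every odd $n$.

For condition 3, put $g_0=e_1$ and $g_i=\frac16e_i+e_{i+1}$ for $1\le i<2m$. Then $W-u$ has the orthogonal basis $g_1,g_3,\dots,g_{2m-1}$, and $W-v$ has the orthogonal basis $g_0,g_2,\dots,g_{2m-2}$. Each $g_i$ has norm at least $1$. For $i\ne j$, the inner product $\langle g_i,g_j\rangle$ is $\frac16$ if $|i-j|=1$, and $0$ otherwise.

The $m\times m$ matrix of inner products between the two normalized bases is therefore bidiagonal, with entries in $[0,\frac16]$. Its norm is at most $\frac13$. Its singular value decomposition gives orthonormal bases $(\alpha_j)$ of $W-u$ and $(\beta_j)$ of $W-v$ as in Lemma 3. Taking $\nu_j=e_{2m+j}$, we obtain a bug in every coordinate, and hence in $L$.

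By Lemma 5, every morphism $f$ from $L$ to a σ-complete OMP satisfies
$$f(p_1)\le f(h).\tag{4}$$

### 4.3 Two elements that are identified

In coordinate $m$, the line $t=W-h$ is spanned by $\sum_{i=1}^{2m}6^ie_i$. Hence
$$\delta_m:=\|P_te_1\|^2=\frac{36}{\sum_{i=1}^{2m}36^i}\in\left(0,\tfrac1{37}\right].\tag{5}$$
Let $\ell$ be the line spanned by $P_he_1$. The squared cosine of the angle between $p_1$ and $\ell$ is $1-\delta_m$. So $\ell\ne p_1$ in every coordinate, and hence in $L$.

We have $p_1\le\ell\oplus t$, and (4) gives $f(p_1)\perp f(t)$. Consequently
$$f(p_1)\le f(\ell\oplus t)-f(t)=f(\ell).$$

In each coordinate, choose an orthogonal reflection exchanging the lines $p_1$ and $\ell$. These reflections induce an involutive automorphism $\rho$ of $L$. Applying the last inequality to $f\circ\rho$ gives $f(\ell)\le f(p_1)$. Therefore
$$f(p_1)=f(\ell).\tag{6}$$

The argument uses only countably many elements of $L$. It therefore applies to the countable subortholattice generated by these elements and their images under $\rho$. This proves Theorem B. ∎

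**Remark.** Any nonprincipal ultraproduct of the complete lattices $L(\mathbb R^{3m})$ is a quotient of $L$ in which $p_1\neq\ell$. Hence the class of OMPs that embed into σ-complete OMPs is not first-order axiomatizable.

## 5. Proof of Theorem C

The idempotents of a unital ring $A$ form an OMP $\operatorname{Idem}(A)$. Here $x\le y$ means $xy=yx=x$, the complement is $1-x$, and $\oplus$ is addition.

Let $U$ be a real vector space of countably infinite dimension, and put $V=\mathbb R^3\otimes U=U\oplus U\oplus U$. Define the nonzero ring
$$S=\prod_{m\ge1}\operatorname{End}(V)\Big/\bigoplus_{m\ge1}\operatorname{End}(V).$$
For a sequence $X=(X_m)$ of real $2\times2$ matrices, let $[X]\in S$ be the class of $\big((X_m\oplus0)\otimes1_U\big)_m$.

Let $F$ be a morphism from $\operatorname{Idem}(S)$ to a σ-complete OMP.

**Claim.** *If $X_m,Y_m$ are rank-one idempotents with $\operatorname{tr}(X_mY_m)=1-\delta_m$ for all $m$, then $F[X]=F[Y]$.*

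*Proof.* A pair of rank-one idempotents on a plane is determined up to simultaneous similarity by the trace $\tau$ of their product, provided $\tau\ne0,1$. Indeed, choose a basis in which the first is $\operatorname{diag}(1,0)$. The second has diagonal $(\tau,1-\tau)$, and its off-diagonal entries have product $\tau(1-\tau)\neq0$. Rescaling one basis vector makes the upper entry $1$.

Let $\Pi_m=\ell\oplus t\subseteq\mathbb R^{3m}$ be the plane from Section 4.3. The orthogonal projections onto $p_1$ and $\ell$ have product of trace $1-\delta_m$. So some linear isomorphism $j_m\colon\Pi_m\to\mathbb R^2$ conjugates their restrictions to $X_m$ and $Y_m$.

Extend $j_m\otimes1_U$ to an isomorphism $J_m\colon\mathbb R^{3m}\otimes U\to V$ that maps $\Pi_m^\perp\otimes U$ onto the third summand. This is possible because both spaces have countably infinite dimension. The formula
$$(x_m)_m\longmapsto\big(J_m(P_{x_m}\otimes1_U)J_m^{-1}\big)_m$$
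defines an OMP morphism $L\to\operatorname{Idem}(S)$ sending $p_1$ to $[X]$ and $\ell$ to $[Y]$. Compose it with $F$ and apply (6). ∎

Now take the constant sequences
$$X=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \tilde X=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad Y=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.$$
The polynomial $\lambda^2-(1-2\delta_m)\lambda+\delta_m(1-\delta_m)$ has discriminant $1-8\delta_m+8\delta_m^2$, which is positive by (5). Let $\lambda_m,\mu_m$ be its real roots, and put
$$C_m=\begin{pmatrix}1-\delta_m&\lambda_m\\ \mu_m&\delta_m\end{pmatrix}.$$
This matrix has trace $1$ and determinant $0$, so it is a rank-one idempotent. Moreover,
$$\operatorname{tr}(XC_m)=1-\delta_m,\qquad \operatorname{tr}(YC_m)=\tfrac12(1+\lambda_m+\mu_m)=1-\delta_m.$$
The claim gives $F[X]=F[C]=F[Y]$. Exchanging the two coordinates gives $F[\tilde X]=F[Y]$. Since $[X]\perp[\tilde X]$, the element $F[X]$ is orthogonal to itself, and so equals $0$.

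Thus $F$ kills the projection onto the first summand of $V$. By symmetry it kills the other two as well. These three orthogonal idempotents sum to $1$, so the target of $F$ is trivial. This proves Theorem C. ∎

As in [1], the obstruction passes to functors.

**Corollary.** *Let $G$ be a functor from unital rings to OMPs, with morphisms $\eta_C\colon\operatorname{Idem}(C)\to G(C)$ natural in commutative rings $C$. If $G(S)$ is σ-complete, then it is trivial. In particular, any extension of $C\mapsto\operatorname{Borel}(\operatorname{Spec}C)$ to a functor from all rings to σ-complete OMPs is trivial on $S$.*

*Proof.* For $x\in\operatorname{Idem}(S)$, choose a commutative subring $C$ containing $x$, and put $F(x)=G(C\hookrightarrow S)(\eta_C(x))$. By naturality this equals the value obtained from the subring generated by $x$, so it does not depend on $C$. Any two orthogonal idempotents lie in a common commutative subring, so $F$ is a morphism. Apply Theorem C. ∎
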